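\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}

\title{Multi-transversals for Weighted Triangle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a $3$-uniform hypergraph, whose members we call triangles, and give every pair of vertices an integer capacity. Let $\nu$ be the largest number of triangles, repetitions allowed, that together use no pair beyond its capacity. We prove that for every $k\ge2$ there is a multiset of pairs of total capacity at most $2k\nu$ that meets every triangle at least $k$ times. The constant $2$ is best possible for every $k$, and such a multiset can be found in polynomial time.

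Chalermsook, Khuller, Sukprasert and Uniyal proved this for the triangles of a simple graph with unit capacities. Our theorem gives the $k$-fold versions of two extensions of Tuza's conjecture: the weighted conjecture of Chapuy, DeVos, McDonald, Mohar and Scheide, and the conjecture of Aharoni and Zerbib for $3$-uniform hypergraphs. For both, the constant $2$ was previously known only for fractional covers with unbounded denominators. The proof is short and uses only exchanges of bounded size. The case $k=1$ contains Tuza's conjecture and remains open.
\end{abstract}

\section{Introduction}

A basic question about a covering problem is how far its optimum can exceed that of the dual packing problem. One of the best known instances concerns triangles. For a graph $G$, let $\nu(G)$ be the largest number of edge-disjoint triangles, and let $\tau(G)$ be the least number of edges that meet all triangles. The edges of a maximum packing meet every triangle, so $\nu(G)\le\tau(G)\le3\nu(G)$. Tuza conjectured that $\tau(G)\le2\nu(G)$~\cite{Tuza}. Haxell~\cite{Haxell} lowered the factor $3$ to $66/23$. In 2026 it was lowered to $63/22$ by Yi~\cite{Yi}, to $165/59$ by Wang~\cite{Wang1}, and to $8/3$ by Vuong~\cite{Vuong}.

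The conjecture has been extended in two directions. Chapuy, DeVos, McDonald, Mohar and Scheide~\cite{CDMMS} conjectured the same inequality for graphs with integer edge weights, or equivalently for multigraphs. Aharoni and Zerbib~\cite{AZ} conjectured it for an arbitrary family of triples, which need not contain all the triangles of the graph that it spans.

Krivelevich~\cite{Kri} proved that the factor $2$ is correct if the cover may be fractional. The same is true for both extensions~\cite{CDMMS,AZ}. These results do not control the denominators of the cover. For simple graphs, Chalermsook, Khuller, Sukprasert and Uniyal~\cite{CKSU} went much further: any prescribed denominator $k\ge2$ suffices. We are not aware of such a result for either extension.

\subsection{Our contributions}

We treat both extensions at once. A \emph{weighted triangle system} $(H,w)$ consists of a finite family $H$ of $3$-element sets, called \emph{triangles}, and a positive integer \emph{capacity} $w(e)$ for each $e\in E$. Here $E$ is the set of \emph{edges}, that is, of $2$-element subsets of triangles. Three edges $ab,ac,bc$ form a triangle only if $abc\in H$.

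A \emph{packing} is a multiset of triangles in which each edge $e$ lies in at most $w(e)$ members. Let $\nu(H,w)$ be the largest size of a packing. For $z:E\to\mathbb Z_{\ge0}$ and a triangle $t$, let $z(t)$ be the sum of $z$ over the three edges of $t$. Following~\cite{CKSU}, we call $z$ a \emph{multi-transversal of order $k$} if $z(t)\ge k$ for all $t\in H$. Its \emph{cost} is $\sum_e w(e)z(e)$, and $\tau^*_k(H,w)$ denotes the least cost divided by $k$. Thus $\tau_k^*$ is the least weight of a fractional cover with denominator $k$.

\begin{theorem}\label{thm:main}
For every weighted triangle system $(H,w)$ and every integer $k\ge2$,
\[
\tau^*_k(H,w)\le 2\,\nu(H,w).
\]
Moreover, a packing $P$ and a multi-transversal of order $k$ and cost at most $2k|P|$ can be found in polynomial time, even if $w$ and $k$ are written in binary.
\end{theorem}

The constant is optimal for every $k$. The four triangles of $K_4$ with unit capacities have $\nu=1$. Each edge lies in two of them, so every multi-transversal of order $k$ costs at least $2k$.

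The main theorem of~\cite{CKSU} is the case in which $H$ consists of all triangles of a graph and $w\equiv1$. Dropping one of these two assumptions at a time gives the following.

\begin{corollary}
Let $k\ge2$.
\begin{enumerate}
\item If a loopless multigraph has at most $\nu$ edge-disjoint triangles, then some multiset of at most $2k\nu$ edges meets every triangle at least $k$ times.
\item If a $3$-uniform hypergraph has at most $\nu$ triples that pairwise share at most one vertex, then some multiset of at most $2k\nu$ pairs has at least $k$ members inside every triple.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, let $w(e)$ be the number of edges parallel to $e$, including $e$, and take each of them $z(e)$ times. For the second part, take $w\equiv1$.
\end{proof}

We take the general plan from~\cite{CKSU}: every member of a maximum packing receives credits and spends them on nearby edges. The difficult case there is $k=2$, which is handled by discharging along chains of unbounded length. We need no chains. We choose a maximum packing in which as many triangles as possible extend to disjoint copies of $K_4$, and a counting argument settles the remaining conflicts. For $k=3$ we reserve spare capacity greedily. No result of~\cite{CKSU} is used in the proof.

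\subsection{Comparisons with earlier bounds}

The fractional bounds of~\cite{CDMMS,AZ} follow from Theorem~\ref{thm:main}. In the other direction, restricting the denominator can be expensive. For complete graphs of large even order, $\tau_2^*$ exceeds the fractional optimum by a factor tending to $3/2$. Also, neither of $\tau_2^*$ and $\tau_3^*$ is always at most the other~\cite{CKSU}. As observed in~\cite{CKSU}, these two orders are the only ones that matter.

\begin{proposition}\label{prop:reduction}
If $z_2$ and $z_3$ are multi-transversals of orders $2$ and $3$ and of costs at most $4N$ and $6N$, then for every $k\ge2$ there is a multi-transversal of order $k$ and cost at most $2kN$.
\end{proposition}

\begin{proof}
Take $\frac k2z_2$ if $k$ is even, and $z_3+\frac{k-3}{2}z_2$ if $k$ is odd.
\end{proof}

The argument of~\cite{CKSU} relies on two features of simple graphs. Three triangles of a $K_4$ force the fourth, and each edge is either used by the packing or entirely available. The first feature fails for hypergraphs and the second fails with capacities. This produces the \emph{type-$2$} and \emph{crossed} triangles of Section~\ref{sec:setup}, neither of which occurs in a simple graph.

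\subsection{Open problems}

The main open case is $k=1$. It contains Tuza's conjecture and both of its extensions. We do not prove it, and we do not improve the factor $8/3$ of~\cite{Vuong}.

Rounding a multi-transversal as a black box cannot even beat the factor $3$. Join a new vertex to a triangle-free graph with $n$ vertices and independence number $o(n)$, a family also used in~\cite{CKSU}. The resulting graph has $\tau=(1-o(1))n$. Putting $\lceil k/2\rceil$ on each new edge shows that $\tau_k^*\le2n/3$ for every $k\ge2$.

A second problem concerns $r$-uniform hypergraphs, where $(r-1)$-sets play the role of edges. Wang~\cite{Wang2} proved the sharp fractional bound $\frac{r+1}2\nu$ for every $r$. Is it always met by a half-integral cover? Theorem~\ref{thm:main} says so for $r=3$, but our counting does not extend to $r\ge4$.

\subsection{Further related work}

Haxell, Kostochka and Thomass\'e~\cite{HKT} proved a stability version of Krivelevich's theorem: a graph that nearly attains the bound contains about $\nu$ edge-disjoint copies of $K_4$. Packings that mix triangles with copies of $K_4$ already appear in their work. Exchanging a packed triangle for one that shares an edge with it is standard, and is used in~\cite{Haxell,CKSU,Vuong}. For multigraphs and $k=1$, Chapuy et al.~\cite{CDMMS} obtained the factor $2.92$.

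\section{Overview of the proof}

\subsection{The setup}\label{sec:setup}

Fix $(H,w)$ and write $\nu=\nu(H,w)$. A \emph{tetrahedron} is a set of four vertices whose four triples, its \emph{faces}, all belong to $H$. Its six edges form three pairs of \emph{opposite}, that is, disjoint, edges. Two edges of a tetrahedron that share a vertex are \emph{adjacent}.

A \emph{configuration} is a pair $(\V,\K)$, where $\V$ is a multiset of triangles, $\K$ is a multiset of tetrahedra, and each edge $e$ lies in at most $w(e)$ members of $\V$ and $\K$ together. Repeated members are treated as distinct objects. The members of $\V$ are the \emph{solution triangles}. Choosing one face of each member of $\K$ gives a packing, so the \emph{size} $|\V|+|\K|$ is at most $\nu$.

In this section $(\V,\K)$ is any configuration of size $\nu$. For example, it may be a maximum packing with $\K=\emptyset$.

\subsubsection*{Types of edges:}
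The \emph{slack} $s(e)$ is $w(e)$ minus the number of solution triangles that contain $e$. Tetrahedra are not counted here. For every $z:E\to\mathbb Z_{\ge0}$,
\begin{equation}\label{eq:cost}
\sum_{e\in E}w(e)z(e)=\sum_{\psi\in\V}z(\psi)+\sum_{e\in E}s(e)z(e).
\end{equation}
An edge is \emph{hard} if $s(e)=0$ and \emph{soft} otherwise. Every hard edge lies in a solution triangle. An edge of a member of $\K$ is soft, and is called a \emph{clique edge}. The other soft edges are \emph{free}.

\begin{fact}[Releasing edges]\label{fact:release}
Let $Y$ be a set of soft edges. Suppose that for each $K\in\K$, the edges of $Y$ inside $K$ have a common vertex. Replace every member of $\K$ that contains an edge of $Y$ by the face that omits such a vertex. The size is unchanged, and each $e\in Y$ now has $s(e)$ unused units of capacity.
\end{fact}

We call this operation \emph{releasing} $Y$.

\begin{proposition}[Structure of tetrahedra]\label{prop:tetra}
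\leavevmode
\begin{enumerate}
\item Every clique edge has slack $1$. In particular, it lies in exactly one member of $\K$.
\item Every triangle without a hard edge is a face of a member of $\K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $abcd\in\K$ and $s(ab)\ge2$. Replace $abcd$ by the triangles $abc$ and $abd$. Only the load of $ab$ increases, and it increases by one. If its capacity is now exceeded, then another member of $\K$ contains $ab$, and we replace that member by a face avoiding $ab$. The result has size $\nu+1$, a contradiction.

If a triangle $t$ is not a face of any member of $\K$, then it shares at most one edge with each member. If all edges of $t$ are soft, we can release them and add $t$, again reaching size $\nu+1$.
\end{proof}

\subsubsection*{Pages:}
A \emph{page} is a triangle with exactly one hard edge. This edge is its \emph{base}, the remaining vertex is its \emph{apex}, and its two soft edges are its \emph{spokes}. It is a page \emph{of} every solution triangle that contains its base. A solution triangle with only one hard edge is a page of itself. Two different pages with the same base have no common spoke. Since a page has a hard edge, it shares at most one edge with each member of $\K$.

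\begin{lemma}\label{lem:two}
Let $\psi=abc$ be a solution triangle with pages $abx$ and $acy$, whose bases are $ab$ and $ac$.
\begin{enumerate}
\item If $x=y$, then $s(ax)=1$.
\item If $x\ne y$, then $bcxy\in\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges $ax,ay$ are soft and $ab,ac$ are hard, so $x,y\notin\psi$. We cannot replace $\psi$ by both pages, since that would increase the size. Removing $\psi$ provides both bases, so the obstruction must lie in the spokes.

If $x=y$, then the spokes $ax,bx,cx$ have a common vertex and can be released. Only $ax$ is needed twice, so $s(ax)=1$.

If $x\ne y$, then the spokes $ax,bx,ay,cy$ are distinct, and a member of $\K$ contains at most one spoke of each page. They can therefore be released unless some $K\in\K$ contains two disjoint spokes. If these are $ax,cy$ or $bx,ay$, then $K$ contains the hard edge $ac$ or $ab$, which is impossible. So they are $bx,cy$, and $K=bcxy$.
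\end{proof}

\subsubsection*{Types of solution triangles:}
A solution triangle is \emph{crossed} if it has two pages that differ in both base and apex. Otherwise it is of \emph{type $i$}, where $i\in\{0,1,2,3\}$ is the number of its edges that are bases of pages. A \emph{hinge} of a triangle of type $2$ or $3$ is a spoke common to two of its pages.

\begin{proposition}[Structure of solution triangles]\label{prop:types}
\leavevmode
\begin{enumerate}
\item All pages of a triangle of type $2$ or $3$ have the same apex, and its hinges have slack $1$. A type-$2$ triangle has one hinge, which lies in both pages. A type-$3$ triangle has three hinges, and any two of them meet all three pages.
\item A crossed triangle can be written as $abc$ so that $abx$ and $acy$ are pages and $bcxy\in\K$. Each of its pages has one of $bx,by,cx,cy$ as a spoke.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, pages with different bases have the same apex. Two pages with the same base both share their apex with a page on another base. So there is only one apex, and the rest follows from Lemma~\ref{lem:two}.

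In the second case, Lemma~\ref{lem:two} gives $bcxy\in\K$. Thus $bc$ is soft and is not a base. If $abp$ is a page and $p\ne y$, then $bcpy\in\K$ by the same lemma. Since $bc$ lies in only one member of $\K$, we get $p=x$. Symmetrically, every page with base $ac$ has apex $x$ or $y$.
\end{proof}

\subsection{A Warm-up: Order two without tetrahedra}

Suppose that $H$ contains no tetrahedron. Then $\K=\emptyset$, every triangle has a hard edge, and every solution triangle has type $0$, $1$ or $2$.

\subsubsection*{Charge Distribution:}
Each solution triangle has four credits. Three of them pay for its own edges, and the fourth is its \emph{spare} credit. A type-$1$ triangle puts its spare credit on the base of its pages. A type-$2$ triangle uses it to buy its hinge. Set $z(e)=1$ on bought edges and $z(e)=0$ on the other soft edges. On a hard edge $e$, set $z(e)=2$ if all solution triangles containing $e$ put their spare credit on it, and $z(e)=1$ otherwise.

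\subsubsection*{Analysis:}
Hinges have slack $1$, so the cost is at most $4\nu$ by~\eqref{eq:cost}. A triangle with two or more hard edges receives at least $2$. If the base of a page receives only $1$, then it lies in a type-$2$ triangle, and the page contains a bought hinge.

\medskip
In general, a type-$3$ triangle needs two hinges but can afford only one. Section~\ref{sec:two} shows that the tetrahedra in $\K$ can supply the other.

\section{Multi-transversals of order three}\label{sec:three}

In this section we construct a multi-transversal of order $3$ and cost at most $6\nu$. Let $\V$ be any maximum packing and let $\K=\emptyset$. Then every triangle has a hard edge, and no solution triangle is crossed.

\subsubsection*{Reserving pages:}
Each soft edge $e$ has $s(e)$ unused units of capacity, and we reserve some of them. A soft edge is \emph{spent} once all these units are reserved. A page is \emph{open} while neither of its spokes is spent. We repeat the following step as long as possible. It plays the role of the sequential charging in~\cite{CKSU}.

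\begin{quote}
Choose an unprocessed solution triangle $\psi$ that has an open page and whose open pages all have the same apex. Mark $\psi$ as \emph{processed}, and call these pages its \emph{reserved pages}. Reserve for $\psi$ one unit of each edge that is a spoke of at least one of them.
\end{quote}

From now on, ``spent'' and ``open'' refer to the end of this procedure unless we say otherwise. An unprocessed solution triangle is \emph{plain} if it has no open page, and \emph{rich} otherwise. A rich triangle has open pages with different apexes. By Proposition~\ref{prop:types} it has type $1$, so we may speak of its base.

If a processed triangle has two or more reserved pages, then all of its pages are reserved. Indeed, let $abx$ and $acx$ be reserved pages of $abc$. The only other possible page is $bcx$. If it is a page, then it was open whenever the other two were.

\subsubsection*{Twins:}
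For a hard edge $B$, let $Z(B)$ be the set of apexes of the open pages with base $B$. If $|Z(B)|\ge2$, then all $w(B)$ solution triangles containing $B$ are rich with base $B$. This is because the open pages of a processed triangle have a single apex.

Two hard edges $B,B'$ are \emph{twins} if $Z(B)=B'$ and $Z(B')=B$. An edge has at most one twin. In each pair of twins, declare one edge \emph{heavy}, choosing it so that its capacity is at most that of the other.\footnote{Twins occur already in $K_5$. There the order-three scheme in the arXiv version of~\cite{CKSU} gives weight only $2/3$ to the triangles that meet both solution triangles. The credit left unused by that scheme is enough to repair this, as in Rule~2 below.}

\begin{proposition}[Structure of rich pairs]\label{prop:rich}
Let $t=vu_1u_2$ be a triangle in which $vu_1,vu_2$ are hard and $f=u_1u_2$ is soft. For $i=1,2$, let $\psi_i$ be a rich triangle that contains $vu_i$ and has base $B_i\ne vu_i$. If $B_1$ and $B_2$ are not twins, then there are open pages with bases $B_1$ and $B_2$ such that $f$ and their four spokes are five distinct edges.
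\end{proposition}

\begin{proof}
Each $B_i$ contains exactly one of $v$ and $u_i$, and $|Z(B_i)|\ge2$. Call an apex in $Z(B_i)$ \emph{bad} if its page contains $f$, and \emph{good} otherwise. No page contains both $v$ and $f$, since $t$ is not a page. So if $Z(B_1)$ has a bad apex, then $u_1\in B_1$ and that apex is $u_2$. The symmetric statement holds for $Z(B_2)$. In particular, both sets contain a good apex.

We need good apexes $x_1\in Z(B_1)$ and $x_2\in Z(B_2)$ whose pages have no common spoke. The pages have a common spoke only if
\[
\bigl(x_1=x_2\text{ and }B_1\cap B_2\neq\emptyset\bigr)
\qquad\text{or}\qquad
\bigl(x_1\in B_2\text{ and }x_2\in B_1\bigr).
\]

Suppose first that $B_1\cap B_2\ne\emptyset$. Then $Z(B_1)\cap B_2=\emptyset$, as otherwise the hard edge $B_2$ would be a spoke. So it suffices to find distinct good apexes. If both sets had a bad apex, then $u_2\in Z(B_1)\cap B_2$. Hence one of the two sets has only good apexes. We choose a good apex from the other set first, and then a different apex from this one.

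Now suppose that $B_1\cap B_2=\emptyset$. We are done if $Z(B_1)\setminus B_2$ or $Z(B_2)\setminus B_1$ contains a good apex, so assume that neither does. One of the bases avoids $v$, say $B_2$. Then $u_2\in B_2$, so both the good and the bad apexes of $Z(B_1)$ lie in $B_2$. Thus $Z(B_1)=B_2$. In particular, $u_2$ is joined to both ends of $B_1$ by soft edges, and therefore $v\notin B_1$. The same argument now gives $Z(B_2)=B_1$. So $B_1$ and $B_2$ are twins, contrary to the hypothesis.
\end{proof}

\subsubsection*{Charge Distribution:}
Every solution triangle makes a \emph{bid} on each of its hard edges.
\begin{enumerate}
\item A plain triangle bids $2$ on each hard edge.
\item A rich triangle bids $3$ on its base. On its other hard edges it bids $2$ if its base is heavy, and $1$ otherwise.
\item A triangle with exactly one reserved page bids $3$ on the base of that page if the page is open, and $2$ if it is not. It bids $1$ on its other hard edges.
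\item Let $abc$ have exactly two reserved pages, $abx$ and $acx$. On $ac$ it bids $1$ if $cx$ is spent, and $2$ otherwise. On $ab$ it bids $1$ if $bx$ is spent and $bc$ is hard or spent, and $2$ otherwise. If $bc$ is hard, it bids $1$ on $bc$.
\item A triangle with three reserved pages bids $1$ on each edge.
\end{enumerate}
For a hard edge $e$, let $z(e)$ be the smallest bid on $e$. Set $z(e)=1$ on spent edges and $z(e)=0$ on the other soft edges.

\subsubsection*{Analysis:}

\begin{lemma}
The cost of $z$ is at most $6|\V|$.
\end{lemma}

\begin{proof}
Charge a solution triangle its bids, one credit for each of its own edges that is spent, and one credit for each unit that it reserved on a spent edge. All $s(e)$ units of a spent edge are reserved. So by~\eqref{eq:cost}, the total charge is at least the cost.

Under Rules~1 and~5 the charge is at most $6$. Under Rule~3 it is at most $3+2+0$ if the reserved page is open, and at most $2+2+2$ otherwise. Under Rule~4, the edge $ax$ contributes $1$, the edges $ac,cx$ together contribute $2$, and the edges $ab,bc,bx$ together contribute at most $3$.

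A rich triangle is charged at most $5$, or at most $7$ if its base is heavy. Let $B$ be heavy with twin $B'$. The rich triangles with these two bases are charged at most
\[
7w(B)+5w(B')\le6\bigl(w(B)+w(B')\bigr)
\]
in total, and there are $w(B)+w(B')$ of them.
\end{proof}

\begin{lemma}
Every triangle $t$ satisfies $z(t)\ge3$.
\end{lemma}

\begin{proof}
This is clear if $t$ has three hard edges.

\emph{One hard edge.} Let $t$ be a page with base $e$, and let $\psi$ be any solution triangle containing $e$. We check that the bid of $\psi$ on $e$, plus the number of spent spokes of $t$, is at least $3$.
\begin{itemize}
\item If $\psi$ is plain, it bids $2$ and $t$ is not open. If $\psi$ is rich, it bids $3$.
\item Let $\psi=abc$ have exactly one reserved page $abx$. Suppose first that $e=ab$. If $t$ is open, then it is the reserved page and the bid is $3$. Otherwise $t$ has a spent spoke and the bid is at least $2$.

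Suppose next that $e\neq ab$, say $e=ac$. Then $t=acx$ and $s(ax)=1$ by Proposition~\ref{prop:types}. Just before $\psi$ was processed, $ax$ was not spent and $t$ was not open, so $cx$ was spent. Processing $\psi$ spent $ax$. Hence both spokes of $t$ are spent.
\item If $\psi$ has two or three reserved pages, then $t$ is one of them. The hinges of $\psi$ have slack $1$, so they are spent. With three pages, both spokes of $t$ are hinges. With two pages, one spoke is a hinge, and the bid is $1$ only if the other spoke is spent.
\end{itemize}

\emph{Two hard edges.} Let $t=vu_1u_2$, where $f=u_1u_2$ is the soft edge, and suppose that $z(t)\le2$. Then $f$ is not spent, and for $i=1,2$ some solution triangle $\psi_i$ bids $1$ on $vu_i$.

We claim that $\psi_1$ and $\psi_2$ are different members of $\V$. Otherwise this member is a copy of $t$ that bids $1$ on both of its hard edges. Rules~1--3 always make some bid of at least $2$. Rule~4 does so when the third edge is soft and not spent. Rule~5 requires three hard edges. This proves the claim.

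Each $\psi_i$ is processed or rich. We choose a page $t_i$ of $\psi_i$ whose base is not $vu_i$. If $\psi_i$ is processed, we take a reserved page. A suitable one exists: under Rule~3 the base of the reserved page has bid at least $2$, and under Rules~4 and~5 there are at least two bases.

If $\psi_i$ is rich, then its base is not $vu_i$ and is not heavy, because it bids $1$ on $vu_i$. If exactly one $\psi_i$ is rich, we take an open page of it that avoids $f$. If both are rich, then their bases are not twins, and we take the two pages given by Proposition~\ref{prop:rich}.

Now replace $\psi_1,\psi_2$ by $t,t_1,t_2$. Removing $\psi_i$ provides one unit of $vu_i$ and one unit of the base of $t_i$. The spokes of a reserved page $t_i$ use the units reserved for $\psi_i$. The remaining edges are $f$ and the spokes of the pages chosen for rich triangles. They are distinct and not spent, so each has an unreserved unit. We obtain a larger packing, a contradiction.
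\end{proof}

\section{Multi-transversals of order two}\label{sec:two}

In this section we construct a multi-transversal of order $2$ and cost at most $4\nu$. Among all configurations of size $\nu$, choose $(\V,\K)$ with $|\K|$ as large as possible.

As in~\cite{CKSU}, a tetrahedron can cover its faces by putting $1$ on a $4$-cycle, and it has three such cycles to choose from. We let solution triangles request particular clique edges. We then show that whenever no $4$-cycle contains all the requested edges, the requests bring in enough credit to pay for more.

\subsection{Hinges and tetrahedra}

A type-$3$ triangle is \emph{dependent} if exactly one of its hinges is a clique edge. Its other two hinges are then free.

\begin{lemma}\label{lem:dependent}
\leavevmode
\begin{enumerate}
\item Every type-$3$ triangle has a hinge that is a clique edge.
\item If the clique hinges of two dependent triangles are two adjacent edges of the same $K\in\K$, then these triangles have a common free hinge.
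\end{enumerate}
\end{lemma}

\begin{proof}
A type-$3$ triangle together with the apex of its pages is a tetrahedron. If all three hinges were free, we could replace the triangle by this tetrahedron.

For the second part, suppose that the triangles have no common free hinge. Replace $K$ by the face that omits the common vertex of the two clique hinges. All six hinges are distinct and now have unused capacity. So we can replace both triangles by their tetrahedra.

In each case the size is unchanged and $|\K|$ increases, a contradiction.
\end{proof}

\begin{lemma}\label{lem:crossed}
Let $\psi=abc$ be crossed, with pages $abx,acy$ and with $K=bcxy\in\K$. Then $bc$ is not a hinge of any triangle of type $2$ or $3$.
\end{lemma}

\begin{proof}
Suppose that $bc$ is a hinge of $\psi'$. By symmetry we may assume that the pages of $\psi'$ have apex $c$. Then $\psi'=bpq$, with pages $bpc$ and $bqc$. The edges $bp,bq$ are hard and $cp,cq$ are soft. Since $ca$ is hard and $bx,by$ are soft, we have $p,q\notin\{a,x,y\}$.

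We replace the three members $\psi,\psi',K$ by the four triangles
\[
abx,\qquad acy,\qquad bpc,\qquad bqc.
\]
Removing $\psi$ and $\psi'$ provides the four bases. Removing $K$ provides $bx$ and $cy$. The edge $bc$ is needed twice, and $\psi$ and $K$ provide one unit each.

The remaining edges form the set $Y=\{ax,ay,cp,cq\}$. They are distinct and soft, and none lies in $K$. No member of $\K$ contains both $a$ and $c$, because $ac$ is hard. So the edges of $Y$ inside any one member all contain $a$ or all contain $c$, and $Y$ can be released. The resulting configuration has size $\nu+1$, a contradiction.
\end{proof}

We also need the following classical fact.

\begin{fact}\label{fact:cover}
A connected loopless multigraph with $m$ edges has a vertex cover of size at most $\lceil m/2\rceil$.
\end{fact}

\begin{proof}
Root a spanning tree, and visit every vertex after its children. At each vertex, pair up the incident edges that are still unpaired, apart from the tree edge to the parent. Include that edge too if their number is odd. At most one edge remains, at the root. Take a common end of each pair and one end of the remaining edge.
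\end{proof}

\subsection{Charge Distribution}

Every member of $\V$ and of $\K$ has four credits. A solution triangle keeps three for its own edges and has one spare credit. \emph{Buying} a soft edge costs one credit. A clique edge is \emph{requested} from the unique member of $\K$ that contains it, and the payment goes to that member.

Define an auxiliary multigraph $A$ whose vertices are the free hinges of the dependent triangles. Each dependent triangle is an edge of $A$ joining its two free hinges. A dependent triangle is \emph{isolated} if it is the only edge of its component.

\subsubsection*{Solution triangles:}
The spare credits are used as follows. Type-$0$ triangles do nothing.
\begin{enumerate}
\item A type-$1$ triangle puts its spare credit on the base of its pages.
\item A type-$2$ triangle buys its hinge if the hinge is free. Otherwise it requests the hinge and pays $1$.
\item A type-$3$ triangle with at least two clique hinges requests two of them and pays $\frac12$ for each.
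\item The $m$ dependent triangles in a component of $A$ buy a vertex cover of that component of size at most $\lceil m/2\rceil$, sharing the price equally. Each then requests its clique hinge and pays what is left of its spare credit. For $m\ge2$ we have $\lceil m/2\rceil\le 2m/3$. So a dependent triangle that is not isolated pays at least $\frac13$.
\item A crossed triangle gives its spare credit to the tetrahedron associated with it in Proposition~\ref{prop:types}.
\end{enumerate}
By Lemma~\ref{lem:dependent}, Rules~3 and~4 account for all type-$3$ triangles.

\subsubsection*{Tetrahedra:}
Each $K\in\K$ buys some of its own edges.

\begin{lemma}\label{lem:budget}
With its four credits and the credits that it receives, each $K\in\K$ can buy a set of its edges that contains
\begin{itemize}
\item a $4$-cycle of $K$,
\item every requested edge of $K$, and
\item a spoke of every page of each crossed triangle associated with $K$.
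\end{itemize}
\end{lemma}

\begin{proof}
If two or more crossed triangles are associated with $K$, then $K$ can buy all six edges. If there is exactly one, write it as $abc$ with $K=bcxy$. Then $K$ buys all of its edges except $bc$. The edge $bc$ is not requested, by Lemma~\ref{lem:crossed}. The condition on pages holds by Proposition~\ref{prop:types}.

Now assume that no crossed triangle is associated with $K$. If some pair of opposite edges contains no requested edge, then $K$ buys the other four edges. So assume that each of the three opposite pairs contains a requested edge, and let $j\ge3$ be the number of requested edges. If $j\le5$, then $K$ buys five edges that include all requested ones, and it needs one extra credit. If $j=6$, then it buys all six and needs two extra credits.

If no isolated triangle requests an edge of $K$, then every request pays at least $\frac13$. So $K$ receives at least $j/3$, which is enough.

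Otherwise, let an isolated triangle request the edge $e$ of $K$. By Lemma~\ref{lem:dependent}, no dependent triangle requests an edge of $K$ adjacent to $e$. So every request for such an edge pays at least $\frac12$. The four edges adjacent to $e$ form two opposite pairs. At least two of them are requested, and all four are if $j=6$. Hence $K$ receives at least one credit, and at least two if $j=6$.
\end{proof}

Set $z(e)=1$ on bought edges and $z(e)=0$ on the other soft edges. On a hard edge $e$, set $z(e)=2$ if every solution triangle containing $e$ put its spare credit on $e$ under Rule~1, and $z(e)=1$ otherwise.

\subsection{Analysis}

\begin{lemma}
The function $z$ is a multi-transversal of order $2$ and cost at most $4(|\V|+|\K|)$.
\end{lemma}

\begin{proof}
Every bought edge is a hinge or a clique edge, so it has slack $1$. Thus the second sum on the right of~\eqref{eq:cost} is the number of bought edges. In the first sum, $z(\psi)\le4$ if $\psi$ used Rule~1, and $z(\psi)\le3$ otherwise. So the cost is at most the total number of credits.

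We now check that $z(t)\ge2$ for every triangle $t$.
\begin{itemize}
\item If $t$ has at least two hard edges, then each of them receives at least $1$.
\item If $t$ has no hard edge, then it is a face of a member of $\K$, by Proposition~\ref{prop:tetra}. It contains two edges of every $4$-cycle of that tetrahedron.
\item Let $t$ be a page with base $e$. We may assume that $z(e)=1$. Then some solution triangle $\psi$ containing $e$ did not put its spare credit on $e$. Since $t$ is a page of $\psi$, the triangle $\psi$ is crossed or has type $2$ or $3$. If it is crossed, then a spoke of $t$ is bought by Lemma~\ref{lem:budget}. If it has type $2$, then its hinge is bought. If it has type $3$, then at least two of its hinges are bought. In these last two cases, $t$ has a bought spoke by Proposition~\ref{prop:types}.\qedhere
\end{itemize}
\end{proof}

Together with Section~\ref{sec:three} and Proposition~\ref{prop:reduction}, this proves the inequality in Theorem~\ref{thm:main}. The algorithm is given in Appendix~\ref{app:algorithm}.

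\appendix

\section{Omitted proof: the algorithm in Theorem~\ref{thm:main}}\label{app:algorithm}

Optimality is used above only to rule out explicit exchanges. Each of them removes at most seven members of the configuration and adds at most eight; the largest is the one in Lemma~\ref{lem:crossed}. Each either increases the size, or keeps the size and increases $|\K|$. So the construction of Section~\ref{sec:two} works for any configuration that admits no such exchange, and its cost is at most four times the size. Similarly, Section~\ref{sec:three} works for any packing that cannot be enlarged by removing at most two triangles, and its cost is at most six times the size.

\subsubsection*{Local search:}
We store multisets by their multiplicities. There are at most $|H|^2$ tetrahedra, so all exchanges of bounded size can be examined in polynomial time.

Start from an optimal solution of the fractional packing linear program, rounded down. This is a packing of size at least $\nu-|H|$, so the size can increase at most $|H|$ times. This bounds the search for order three.

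For order two, apply an exchange that only increases $|\K|$ when no exchange increases the size. At such a moment Proposition~\ref{prop:tetra} holds, so the members of $\K$ are edge-disjoint and $|\K|\le|E|/6$. Hence at most $|E|/6+1$ such exchanges occur in a row.

\subsubsection*{Constructing the multi-transversals:}
In Section~\ref{sec:three}, the set of open pages changes only when an edge becomes spent. So we can process copies of the same triangle in one batch, stopping when all copies are processed or some edge becomes spent. There are at most $|H|+|E|$ batches, and copies in the same batch make the same bids.

In Section~\ref{sec:two}, all copies of a triangle can make the same choices. The vertex covers can be computed by Fact~\ref{fact:cover} in the simple graph underlying $A$, whose components have no more edges than those of $A$.

Finally, let $P$ be the larger of the two packings obtained, taking one face from each member of $\K$. Proposition~\ref{prop:reduction} with $N=|P|$ gives a multi-transversal of order $k$ and cost at most $2k|P|$. \qed

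\end{document}
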